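\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsfonts,cite}

\def\bd#1{\boldsymbol{#1}}
\def\bdH{\boldsymbol{H}}
\def\bdLambda{\boldsymbol{\Lambda}}
\def\mD{\mathcal{D}}
\def\mM{\mathcal{M}}
\def\mS{\mathcal{S}}
\def\E{\mathrm{E}}
\def\td{\tilde}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\begin{document}

\title{A Simple Proof of the Degrees of Freedom Region for Interference
Networks with General Message Demands}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a fading network of $K$ transmitters and $J$ receivers with $M$
antennas each, where every receiver wants some subset of the $K$ messages. Ke,
Ramamoorthy, Wang, and Yin found its degrees of freedom (DoF) region by
asymptotic interference alignment. We give a short, self-contained proof of
their theorem that needs no asymptotic alignment. Time slots are sorted so
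that the interfering links are constant up to the noise level. Each
transmitter then uses the lowest tones of a fixed Fourier basis, and these
tones align by themselves. One substitution, which turns the receive matrix
into a Fourier matrix, shows that the desired signals can be separated. The
argument is the same for every $M$ and every demand pattern. When the gains
have bounded densities, it also gives the capacity region to within a constant
gap.
\end{abstract}

\begin{IEEEkeywords}
Degrees of freedom region, ergodic interference alignment, interference
network, multicast, multiple-input multiple-output.
\end{IEEEkeywords}

\section{Introduction}

Interference alignment lets many unwanted signals share a small part of a
receiver's signal space. Cadambe and Jafar \cite{caja08} used it to show that
each user of a time-varying interference channel can keep half of its
interference-free degrees of freedom (DoF). Ke, Ramamoorthy, Wang, and Yin
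\cite{krwy12} went on to determine the whole DoF region when each receiver may
request any subset of the messages.

The proof in \cite{krwy12} is by vector alignment. It orders the messages,
lists the alignment constraints, and forms a ratio of channel matrices for
each constraint. The beamformers are products of powers of these ratios,
applied to several random base vectors as in \cite{caja09}, and the target DoF
is reached only as the powers tend to infinity. Multiple antennas need a
second construction, based on \cite{goja10}. Zamanighomi and Wang
\cite{zawa13} obtained the same region for constant real channels. They treat
all $M$ together, but they also use monomials of growing degree, and they rely
on a theorem on Diophantine approximation on manifolds \cite{klmw10}.

Simpler schemes are known under extra assumptions on the channel. The ergodic
alignment of Nazer, Gastpar, Jafar, and Vishwanath \cite{ngjv12,ngjv09}
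quantizes the gains and repeats each symbol over matched time slots. If the
phases are uniform and every receiver wants $L$ messages, it obtains $1/(L+1)$
DoF per message from slots whose gains differ by roots of unity. Variants
for asymmetric phases and for multiple antennas appear in \cite{geja12} and
\cite{lesy14}. Jafar \cite{jafa09} observed that repetition also aligns
interference when the cross links stay fixed while the direct links change;
see also the account of ergodic and blind alignment in \cite{jafa11}.

In this paper, we show that these ideas lead to the full theorem of
\cite{krwy12}, with no extra assumption. The sorting of slots comes from
\cite{ngjv12}, and the use of fixed cross links comes from \cite{jafa09}. For
the symmetric point of the interference channel, our scheme is just their
combination. The contributions are the following.
\begin{itemize}
\item[(i)] We replace repetition by nested sets of Fourier tones. This handles
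unequal DoF, arbitrary demands, and any $M$ at once, and it reaches each vertex
of the region exactly with a fixed time expansion.
\item[(ii)] We do not wait for direct gains that differ by roots of unity.
Such gains serve only to show that a determinant is a nonzero polynomial, so
the fading distribution needs no symmetry.
\item[(iii)] As a corollary, we obtain the capacity region to within a gap
independent of the power, for gains with bounded densities.
\end{itemize}
The converse is the usual genie argument \cite{jafa07,caja08,krwy12}, which we
write out in full.

Section~\ref{sec.model} describes the model, and Section~\ref{sec.main}
contains the theorem and its entire proof. Section~\ref{sec.discuss} gives the
corollary and discusses delay. Section~\ref{sec.con} concludes.

Vectors and matrices are in boldface, and $\|\cdot\|$ is the Euclidean or
operator norm. The pseudo-inverse of $\bd A$ is $\bd A^\dagger$. We write
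$(x)^+=\max(x,0)$, and a maximum over the empty set is zero.

\section{System Model}\label{sec.model}

The model is that of \cite{krwy12}. Transmitter $k$, $1\le k\le K$, has an
independent message $W_k$. Receiver $j$, $1\le j\le J$, wants the messages
with indices in $\mM_j$ and observes
\[
\bd y_j(t)=\sum_{k=1}^K\bdH_{jk}(t)\bd x_k(t)+\bd z_j(t)\in\mathbb C^M .
\]
The noise entries are independent $\mathcal{CN}(0,1)$ variables, and
$\E\|\bd x_k(t)\|^2\le P$. As is implicit in \cite{krwy12}, each message is
wanted by some receiver; otherwise its rate would be unconstrained.

The entries of the $M\times M$ matrices $\bdH_{jk}(t)$, called gains, are
independent and are identically distributed over time. Their distribution is
continuous, by which we mean only that it has no atoms. The gains are bounded,
and we fix $c$ such that $\|\bdH_{jk}(t)\|^2\le c$. All nodes know the gains.
Our scheme uses this knowledge causally, while the converse allows noncausal
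use.

The capacity region $C(P)$ is the closure of the set of achievable rate
tuples. The DoF region $\mD$ consists of all limits
$\lim_{P\to\infty}\bd R(P)/\log P$ with $\bd R(P)\in C(P)$.

Besides Fano's inequality, we use three textbook facts.
\begin{itemize}
\item[(F1)] A nonzero polynomial in independent atomless complex random
variables is nonzero almost surely. This follows by induction on the number of
variables.
\item[(F2)] A random vector $\bd v\in\mathbb C^m$ has differential entropy
$h(\bd v)\le m\log(\pi e\,\E\|\bd v\|^2/m)$.
\item[(F3)] Give a memoryless network independent random inputs $U_k$, and let
$O_j$ be its outputs. If $R_k\le I(U_k;O_j)$ whenever $k\in\mM_j$, then
$\bd R$ is in the capacity region, with codeword symbols taken from the
supports of the $U_k$. This is random coding in which each requested message
is decoded separately, with all others treated as noise
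\cite[Ch.~6]{elki11}.
\end{itemize}

\section{DoF Region of the Network}\label{sec.main}

\begin{theorem}[Ke, Ramamoorthy, Wang, and Yin \cite{krwy12}]\label{thm.main}
The region $\mD$ is the set of all $\bd d\in\mathbb R_+^K$ such that
\begin{equation}\label{eq.main}
\sum_{k\in\mM_j}d_k+\max_{i\notin\mM_j}d_i\le M,\qquad 1\le j\le J .
\end{equation}
\end{theorem}

\subsection{The converse argument}

Fix a receiver $j$, an index $i\notin\mM_j$, and a receiver $j'$ that wants
$W_i$. Let $\mS=\mM_j\cup\{i\}$, and let $\bdH$ denote all the gains in a
block of length $N$. We omit the time index where possible. By (F1),
$b=\|\bdH_{j'i}\bdH_{ji}^{-1}\|^2$ is finite almost surely. Put
$\bd B=\bdH_{j'i}\bdH_{ji}^{-1}$ in the slots where $b\le P$, and $\bd B=\bd0$
in the others. A genie gives receiver $j$ the messages outside $\mS$ and the
signal
\[
\bd g=(\bdH_{j'i}\bd x_i+\bd z_{j'})-\bd B(\bdH_{ji}\bd x_i+\bd z_j).
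\]
After decoding its own messages, receiver $j$ knows every input except
$\bd x_i$. It obtains the second bracket from $\bd y_j$, and then the first
from $\bd g$. It can therefore rebuild $\bd y_{j'}$ and decode $W_i$.

Given all messages and gains, $(\bd y_j,\bd g)$ is a translate of
$(\bd z_j,\bd z_{j'}-\bd B\bd z_j)$, whose entropy is $2M\log(\pi e)$ per
slot. Fano's inequality gives
\begin{align*}
N\sum_{k\in\mS}R_k-o(N)
&\le I(W_{\mS};\bd y_j^N,\bd g^N\mid W_{\mS^c},\bdH)\\
&\le\sum_{t=1}^N\big[h(\bd y_j(t))+h(\bd g(t)\mid\bdH)-2M\log(\pi e)\big].
\end{align*}
Here $\E\|\bd y_j\|^2\le M+K^2cP$. Let $p=\E[\|\bd x_i\|^2\mid\bdH]$, so that
$\E p\le P$. The conditional power $\E[\|\bd g\|^2\mid\bdH]$ is at most
$M(1+b)$ if $b\le P$, and at most $M+cp$ otherwise. In both cases it is at
most $M(1+\min(b,P))(1+cp/P)$. By (F2) and Jensen's inequality,
\begin{equation}\label{eq.outer}
\sum_{k\in\mS}R_k\le M\log(1+K^2cP)+M\,\E\log\big(1+\min(b,P)\big)+M\log(1+c).
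\end{equation}
The expectation is $o(\log P)$ by dominated convergence, so
$\sum_{k\in\mS}d_k\le M$. If receiver $j$ wants every message, the same
calculation with $\mS=\mM_j$ and no genie leaves only the first term of
\eqref{eq.outer}. This proves that \eqref{eq.main} is necessary.

\subsection{An example}

Take the example network of \cite{krwy12}, with $M=1$, $\mM_1=\{1,2\}$,
$\mM_2=\{2,3\}$, and $\mM_3=\{3,4\}$. Consider the point
$\bd d=(\frac12,\frac14,\frac14,\frac14)$. Suppose that the interfering gains
are constant over four slots, and let $\omega=\sqrt{-1}$. Transmitter~1 sends
$u_1+\omega^tu_1'$, and each other transmitter $k$ repeats one symbol $u_k$.
Apart from noise, receiver~2 sees
\[
h_{22}(t)u_2+h_{23}(t)u_3+(h_{21}u_1+h_{24}u_4)+\omega^t(h_{21}u_1'),
\qquad 1\le t\le4 .
\]
If each bracket is counted as one unknown, these are four equations in four
unknowns. For $h_{22}(t)=\omega^{2t}$ and $h_{23}(t)=\omega^{3t}$, their matrix
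is a Fourier matrix. Its determinant is thus a nonzero polynomial in the
direct gains, and the equations are solvable almost surely. The general proof
is the same.

\subsection{Achievability of the DoF region}

The inequalities \eqref{eq.main} define a bounded polytope with rational
vertices. By time sharing, it is enough to achieve a rational point $\bd d$ of
this polytope. Choose a positive integer $\tau$ such that every
$n_k=\tau d_k/M$ is an integer, and put $m_j=\max_{i\notin\mM_j}n_i$. Then
\eqref{eq.main} reads
\begin{equation}\label{eq.fit}
m_j+\sum_{k\in\mM_j}n_k\le\tau,\qquad 1\le j\le J .
\end{equation}
Call the link from $k$ to $j$ \emph{direct} if $k\in\mM_j$, and \emph{cross}
otherwise.

\subsubsection{Sorting the time slots}

Fix $P$. The tuple of cross matrices ranges over a bounded set. Partition this
set into finitely many measurable cells, so small that within each cell
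\begin{equation}\label{eq.cell}
\|\bdH_{jk}(t)-\bar\bdH_{jk}\|\le P^{-1/2}\qquad\text{for all }k\notin\mM_j,
\end{equation}
where the matrices $\bar\bdH_{jk}$ depend only on the cell. The slots that
fall in a given cell $q$, of probability $\pi_q>0$, form a memoryless network.
Its direct gains keep their original distribution, since they are independent
of the cross gains.

It suffices to achieve one rate tuple $\bd R$ in each of these networks, with
inputs that always satisfy $\|\bd x_k(t)\|^2\le P$. To see this, split every
message in the proportions $\pi_q$. In a block of $N$ slots, send part $q$ in
the first $\lfloor(1-\epsilon)\pi_qN\rfloor$ slots of cell $q$, and stay
silent in unused slots. By the law of large numbers, every cell has enough
slots with probability tending to one. Hence $(1-\epsilon)\bd R\in C(P)$ for
all $\epsilon>0$. From now on we work in one cell.

\subsubsection{Beamforming design}

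Group the slots of the cell into frames of length $\tau$, and let
$\omega=\exp(2\pi\sqrt{-1}/\tau)$. We call the sequence
$(\omega^{at})_{t=1}^\tau$ \emph{tone} $a$. In each frame, transmitter $k$
uses the lowest $n_k$ tones:
\[
\bd x_k(t)=\sum_{0\le a<n_k}\omega^{at}\bd u_{k,a},\qquad 1\le t\le\tau .
\]
The entries of the vectors $\bd u_{k,a}\in\mathbb C^M$ are independent and
uniform on the disc of radius $\sqrt{P/M}/\tau$ about zero. Since
$n_k\le\tau$, we have $\|\bd x_k(t)\|^2\le P$.

\subsubsection{Alignment at the receivers}

A constant matrix leaves each tone in place. Therefore
\begin{equation}\label{eq.rx}
\bd y_j(t)=\sum_{k\in\mM_j}\bdH_{jk}(t)\sum_{0\le a<n_k}\omega^{at}\bd u_{k,a}
+\sum_{0\le a<m_j}\omega^{at}\bd v_{j,a}+\bd r_j(t)+\bd z_j(t),
\end{equation}
where
\[
\bd v_{j,a}=\sum_{k\notin\mM_j:\,n_k>a}\bar\bdH_{jk}\bd u_{k,a},\qquad
\bd r_j(t)=\sum_{k\notin\mM_j}\big(\bdH_{jk}(t)-\bar\bdH_{jk}\big)\bd x_k(t).
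\]
By \eqref{eq.cell}, $\|\bd r_j(t)\|\le K$. Stack the $\tau$ equations
\eqref{eq.rx} as
\[
\td{\bd y}_j=\bdLambda_j\bd s_j+\td{\bd r}_j+\td{\bd z}_j,
\]
where $\bd s_j$ lists the desired symbols $\bd u_{k,a}$, $k\in\mM_j$, and the
vectors $\bd v_{j,a}$. The matrix $\bdLambda_j$ involves only the direct
gains. In particular, its distribution depends neither on $P$ nor on the cell.

\subsubsection{Separation of signal and interference}

\begin{lemma}\label{lem.rank}
Almost surely, $\bdLambda_j$ has full column rank.
\end{lemma}
\begin{IEEEproof}
By \eqref{eq.fit}, there are integers $\theta_k$, $k\in\mM_j$, such that the
intervals $[0,m_j)$ and $[\theta_k,\theta_k+n_k)$ are pairwise disjoint and
lie in $[0,\tau)$. Substitute
\[
\bdH_{jk}(t)=\omega^{\theta_kt}\bd I,\qquad k\in\mM_j .
\]
Then $\bdLambda_j$ puts $\bd v_{j,a}$ on tone $a$ and $\bd u_{k,a}$ on tone
$\theta_k+a$. These tones are distinct, so the columns of $\bdLambda_j$ are
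nonzero and orthogonal. Some maximal minor of $\bdLambda_j$ is therefore a
nonzero polynomial in the direct gains, and (F1) applies.
\end{IEEEproof}

The substituted values need not be possible values of the channel. They only
show that a polynomial is not identically zero.

\subsubsection{Achievable rates}

Condition on the gains $\bdH$ in the frame. By Lemma~\ref{lem.rank}, the
zero-forcing estimate $\bdLambda_j^\dagger\td{\bd y}_j$ of $\bd s_j$ has error
$\bdLambda_j^\dagger(\td{\bd r}_j+\td{\bd z}_j)$. Its mean square error is at
most
\[
\sigma^2=\tau(K^2+M)\Big(1+\max_{1\le j\le J}\|\bdLambda_j^\dagger\|^2\Big).
\]
Let $k\in\mM_j$, and let $\bd u_k$ collect the $Mn_k$ scalar symbols of
transmitter $k$. They are independent, and each has entropy
$\log(\pi P/(M\tau^2))$. By (F2) applied to the estimation error, each has
entropy at most $\log(\pi e\sigma^2)$ given $\td{\bd y}_j$. For these gains,
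the mutual information between $\bd u_k$ and $\td{\bd y}_j$ is thus at least
$Mn_k(\log P-\gamma)$, where $\gamma=\log(eM\tau^2\sigma^2)$. It is also
nonnegative. Averaging over the gains, which are independent of $\bd u_k$,
gives
\[
\frac1\tau I(\bd u_k;\td{\bd y}_j,\bdH)\ge d_k\,\rho(P),\qquad
\rho(P)=\E(\log P-\gamma)^+ .
\]
The function $\rho$ is the same for all cells. Applying (F3) across frames in
each cell, we conclude that
\begin{equation}\label{eq.inner}
\rho(P)\,\bd d\in C(P).
\end{equation}
Finally, $0<\gamma<\infty$ almost surely, and the distribution of $\gamma$
does not depend on $P$. Dominated convergence gives $\rho(P)/\log P\to1$, so
$\bd d\in\mD$. This completes the proof of Theorem~\ref{thm.main}.
\hfill$\blacksquare$

\section{Discussion}\label{sec.discuss}

Nothing in this section is needed for Theorem~\ref{thm.main}.

\subsection{The capacity region to within a constant gap}

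Because each vertex is reached exactly, the same proof controls the next term
in the rates.

\begin{cor}
Suppose that every gain has a bounded density on $\mathbb C$. Then there is a
constant $\Delta$, depending on the network and the fading distribution but
not on $P$, such that for $\log P\ge\Delta$,
\[
(\log P-\Delta)\,\mD\subseteq C(P)\subseteq(\log P+\Delta)\,\mD .
\]
\end{cor}
\begin{IEEEproof}
For a nonzero complex polynomial $f$, the function $\log|f|$ is
plurisubharmonic and hence locally Lebesgue integrable \cite{horm90}. Thus
$\log|f|$, evaluated at the gains, has finite mean. Let $\bd A$ be the square
submatrix of $\bdLambda_j$ whose determinant was used in Lemma~\ref{lem.rank}.
Since the gains are bounded, Cramer's rule gives
\[
\|\bdLambda_j^\dagger\|\le\|\bd A^{-1}\|\le\frac{c'}{|\det\bd A|},\qquad
b\le\frac{c'}{|\det\bdH_{ji}|^2}
\]
for some constant $c'$. Hence $\E\gamma$ and $\E\log(1+b)$ are finite. Now
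$\rho(P)\ge\log P-\E\gamma$, so the first inclusion follows from
\eqref{eq.inner} by time sharing among the finitely many vertices. The second
follows from \eqref{eq.outer}.
\end{IEEEproof}

\subsection{Length of time expansion}

The frame length $\tau$ is just a common denominator of the numbers $d_k/M$.
By comparison, the single-antenna scheme of \cite{krwy12} uses
$\kappa(l+1)^\Gamma$ slots with $l\to\infty$, where $\kappa$ is such a
denominator and $\Gamma$ is the number of alignment constraints. The price of
our scheme is delay: the number of cells grows with $P$, and so does the wait
for a frame to fill. This does not affect the theorem, since $C(P)$ is defined
at fixed $P$ with unbounded block length.

If consecutive slots are preferred, the cells can be replaced by monomials in
the cross gains, as in \cite{caja08,sggj12,zawa13}. The substitution of
Lemma~\ref{lem.rank} then still settles the rank. Let
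$\eta_1(t),\dots,\eta_Q(t)$ be the cross gains. For $L\ge2$, put $T=\tau L^Q$
and $\zeta=\exp(2\pi\sqrt{-1}/T)$. Over $T$ slots, let transmitter $k$ send
one vector symbol on each of the sequences
\[
\zeta^{at}\prod_{\ell=1}^Q\eta_\ell(t)^{\alpha_\ell},\qquad
0\le a<n_k,\quad 0\le\alpha_\ell\le L-2,
\]
with the symbols scaled by a constant to meet the power constraint. A cross
gain raises one exponent by one. The interference at receiver $j$ therefore
lies on the sequences with $a<m_j$ and $\alpha_\ell\le L-1$. The substitution
$\bdH_{jk}(t)=\zeta^{\theta_kt}\bd I$ for $k\in\mM_j$, together with
$\eta_\ell(t)=\zeta^{\tau L^{\ell-1}t}$, puts all unknowns on distinct tones
among $0,\dots,T-1$. Zero forcing thus succeeds almost surely, and the rate
calculation above yields the DoF point $(1-1/L)^Q\bd d$.

\section{Conclusions and Future Work}\label{sec.con}

Once the cross links are held fixed, the inequalities of \cite{krwy12} become
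a count of Fourier tones. The interference occupies as many tones as the
largest interferer uses, each desired message needs its own share of the rest,
and generic direct gains keep the shares linearly independent.

The proof uses time variation, so it does not replace \cite{zawa13} for
constant channels. It also uses the fact that each link is either direct or
cross. When a transmitter has several messages, one link can be both. Whether
an equally short argument exists in that case is left open.

\end{document}
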